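\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\dif}{\,\mathrm{d}}

\title{Square-Root-Competitive Query Strategies to Maintain\\ Low Uncertainty Degree Among Moving Entities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that entities move with bounded speed and can be located only by individual queries. Between queries, the region known to contain an entity grows. The uncertainty degree is the largest number of these regions met by any one of them. Evans and Kirkpatrick showed how to keep the degree at most $x+\Delta$ with $O(\rho)$ times the number of queries that a clairvoyant scheme needs for the bound $x$, where $\rho=(x+\Delta)/(1+\Delta)$.

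We show that, when both schemes must bound the degree, the optimal competitive factor is $\Theta(\sqrt\rho)$ in every fixed dimension $d\ge2$. In particular, for $\Delta=0$ the factor falls from $O(x)$ to $\Theta(\sqrt x)$. The upper bound is attained by a randomized scheme that never violates its degree bound, and a deterministic scheme attains $O(\sqrt\rho\log^3(2\rho))$. Both schemes also keep the factor $O(\rho)$ against clairvoyant schemes that bound only the ply.
\end{abstract}

\section{Introduction}

How much monitoring is needed to certify that a collection of moving objects is not congested? Think of a controller that must be able to name, for each robot in a fleet and at every moment, a few other robots that include all those it might be touching. Position reports are costly, and each loses its value as time passes.

A natural policy asks each robot to report at a rate inversely proportional to the distance to its $x$th nearest neighbour. This can be wasteful. A robot that travels straight ahead at full speed stays on the boundary of its region of uncertainty, so a very old report may still separate it from a nearby robot. A controller that knows the future can exploit this and query only a few well-chosen robots. We determine how much of this saving is available without knowledge of the future.

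\subsection{The Query Model}

We use the model of Evans and Kirkpatrick~\cite{EK22}. There are $N$ \emph{entities}, which are closed unit balls in $\R^d$ with disjoint interiors. The centre $\zeta_i(t)$ of entity $i$ moves with speed at most one. The \emph{separation} of two entities is the distance between their centres minus two. A \emph{query} returns the current centre of one entity. If $i$ was last queried at time $p$, its \emph{(uncertainty) region} at time $t$ is the closed ball with centre $\zeta_i(p)$ and radius $1+t-p$. Before its first query the region is $\R^d$.

The \emph{degree} is the largest number of regions met by one region, itself included. The \emph{ply} is the largest number of regions with a common point, and is at most the degree. As in~\cite{EK22}, we assume that the integer $x$ exceeds the kissing number $X_d$. The separation between an entity and its $x$th nearest neighbour is then at least a constant $c_d>0$. For an integer $0\le\Delta\le x$ put
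\[
q=1+\Delta,\qquad \rho=\frac{x+\Delta}{1+\Delta},\qquad\text{so that}\quad x\le q\rho\le 2x .
\]

We compare an online scheme with an arbitrary, possibly clairvoyant, \emph{reference scheme} $\A$, and write $Q(T)$ for the number of queries of $\A$ in a time interval $T$. The trajectories and $\A$ are fixed before any random choices are made. Only the number of queries is charged: computation is free, and a scheme may make finitely many queries, chosen one after another, at the same instant.

Fix $\eta\in(0,1]$, and let $T^+$ be $T$ extended to the right by $\eta|T|$. Hidden constants depend only on $d$ and $\eta$.

\subsection{Related Work}

Competitive analysis of queries to moving data goes back to Kahan~\cite{Kahan}. For a fixed query rate, Evans, Kirkpatrick, L\"offler and Staals~\cite{EKLS} minimize congestion potential at one target time, and Busto, Evans and Kirkpatrick~\cite{BEK} do so at all times. Evans and Tabatabaee~\cite{ET} study centres of moving entities in a similar model.

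The closest work is~\cite{EK22} (see also~\cite{EK23,EK24}), which fixes the congestion bound and economizes on queries. Its main theorem gives a deterministic scheme that maintains degree at most $x+\Delta$. Over every sufficiently long interval, up to a small shift, that scheme makes $O(\rho)$ times as many queries as any scheme that maintains ply at most $x$. To our knowledge, $O(\rho)$ is also the best factor known against schemes that maintain degree at most $x$.

Two examples in~\cite{EK22} exhibit a gap of order $\rho$, and neither conflicts with our results. The first shows that bounding the degree can cost $\Omega(\rho)$ times more than bounding the ply. The second forces a burst of about $N$ queries in a short time. This limits the spacing between queries (the \emph{granularity}), but such a burst is absorbed by an additive term in the query count.

We borrow several ideas. The coarse monitoring in Appendix~\ref{app:groups}, and the measure of demand used to pay for it, are adapted from~\cite{EK22}. Querying a short list that must contain an entity useful to the reference is a form of the witness set method~\cite{BHKR}. We hit long lists by random samples, as with $\varepsilon$-nets~\cite{HW}, or by greedy covering. We use Chernoff bounds freely, including for sampling without replacement~\cite{Hoeffding}.

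\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) is a randomized scheme that always maintains degree at most $x+\Delta$. In every interval $T$ it makes
\[
O\bigl(\sqrt\rho\,(Q(T^+)+N)\bigr)
\]
queries in expectation, for every reference that maintains degree at most $x$ on $T^+$. A deterministic scheme achieves the same bound with an extra factor $\log^3(2\rho)$. Against a reference that bounds only the ply, both schemes remain $O(\rho)$-competitive. Theorem~\ref{thm:lower} shows that the factor $\sqrt\rho$ is optimal for $d\ge2$, even with randomization and an arbitrary additive term.

The square root comes from a choice between two remedies. When an old region is about to meet too many others, we can query its entity repeatedly, or we can search for the few entities that still lie outside it. Take $\Delta=0$ and a cluster of about $x$ entities. A full search costs $x$ queries, as does querying $\sqrt x$ entities $\sqrt x$ times each. We show that the reference pays $\Omega(\sqrt x)$, on average, for each such expense.

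Sections~\ref{sec:prelim}--\ref{sec:group} treat a single group of $O(x)$ entities. Section~\ref{sec:general} passes to arbitrary entity sets, and Section~\ref{sec:lower} proves the lower bound.

\section{Geometric Preliminaries}\label{sec:prelim}

Let $\kappa=10^{4d}$. A \emph{group} is a set of $n$ entities, its \emph{members}, with $x+\Delta<n\le\kappa x$. Thus $q\rho<n\le\kappa q\rho$. Until Section~\ref{sec:general} we work in one group, and degree, ply and $Q$ refer only to its members. Put
\[
m=n-x-\Delta .
\]
We must keep every region disjoint from $m$ others. A reference of degree at most $x$ keeps every region disjoint from $m+\Delta$ others. A \emph{sweep} queries all members.

Let $r(t)$ be the least separation, at time $t$, between a member and its $(x+\Delta)$th nearest other member. The function $r$ is $2$-Lipschitz and at least $c_d$.

We use a large constant $M$, depending only on $d$, and put $\varepsilon=1/M$. Unless stated otherwise, $\rho$ is at least a constant $\rho_0$ that is large in terms of $d$ and $M$. In particular $r(t)\ge1$, by packing.

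A \emph{cone} is a pair $c=(i,p)$. It stands for the growing region that results from querying $i$ at time $p$. The \emph{margin} of $j$ against $c$ at time $s$ is
\[
g_c(j,s)=\|\zeta_j(s)-\zeta_i(p)\|-2-(s-p).
\]
By the speed bound, the margin is nondecreasing in $p$ and nonincreasing in $s$, and it falls at rate at most two. For $t\ge p,s$,
\begin{equation}\label{eq:disjoint}
\text{the regions of $(i,p)$ and $(j,s)$ are disjoint at time $t$}\iff g_c(j,s)>2(t-s).
\end{equation}

Let $p_j$ be the time of our latest query to $j$. We say that $j$ \emph{guards $c$ through time $t'$} if $g_c(j,p_j)>2(t'-p_j)$. Further queries cannot destroy this property. The set
\[
P_c(\sigma)=\{j: g_c(j,p_j)>2\sigma\}
\]
consists of the members whose margin may, as far as we know, still exceed $2\sigma$. It only shrinks. At time $t$ it contains all guards through $t+\sigma$. A query at time $t$ to any other member of $P_c(\sigma)$ either makes it such a guard or \emph{eliminates} it from $P_c(\sigma)$.

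We will use the following count. Suppose that a cone needs $m^\circ$ guards and has a set $G$ of only $m^\circ-f$, where $f\ge1$. If $|A|\ge m^\circ-1+\lceil q/2\rceil$, then
\begin{equation}\label{eq:missing}
|A\setminus G|\ \ge\ \lceil q/2\rceil+f-1+|G\setminus A| .
\end{equation}

\section{Intrinsic Query Demand}

Small margins force the reference to make queries.

\begin{lemma}\label{lem:demand}
\begin{enumerate}
\item[(a)] If $\A$ has ply at most $x$ on $(t,t+r(t)+1]$, it makes at least $q$ queries there. This holds for every $\rho$.
\item[(b)] Let $c=(i,p)$ with $p\le t$, and suppose that at most $m-e$ members have margin greater than $2\theta$ against $c$ at time $t$. If $\A$ has degree at most $x$ at time $t+\theta$ and does not query $i$ in $(p,t+\theta]$, it makes at least $e+\Delta$ queries in $(t,t+\theta]$.
\item[(c)] If $\A$ has degree at most $x$ on $(t,t+\rho r(t)]$, it makes at least $\varepsilon n$ queries there.
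\end{enumerate}
\end{lemma}

\begin{proof}
Let $C$ consist of a member $i_0$ attaining $r=r(t)$ and its $x+\Delta$ nearest neighbours.

(a) At time $t+r+1$, the region of every member of $C$ not queried after $t$ contains $\zeta_{i_0}(t)$. There can be at most $x$ such members.

(b) At time $t+\theta$, at least $m+\Delta$ regions of $\A$ miss the region of $c$. By~\eqref{eq:disjoint}, those whose entities had margin at most $2\theta$ at time $t$ come from queries after $t$.

(c) Members of $C$ have pairwise separation at most $2r+2\le4r$. If all are queried we are done. Otherwise apply (b) repeatedly to $(i,t)$ for an unqueried $i\in C$, with $e=1$ and $\theta=2r$. This gives $\lfloor\rho/2\rfloor q\ge\varepsilon n$ queries.
\end{proof}

Our schemes pay extra while $r$ shrinks. The next lemma charges this to the queries that $\A$ must make while $r$ recovers. We write $\log^+=\max(\log,0)$. The proof is in Appendix~\ref{app:cut}.

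\begin{lemma}\label{lem:cut}
Let $\rho$ be arbitrary, and let $B\ge2$ and $z>0$. Suppose that $\A$ makes at least $z$ queries in every interval $(t,t+Br(t)]\subseteq I^+$. Then there are times $\tau_0<\dots<\tau_k$ with $I\subseteq[\tau_0,\tau_k]\subseteq I^+$ such that $\A$ makes fewer than $z$ queries in each $(\tau_{s-1},\tau_s)$, and
\[
\sum_{s=1}^k\Bigl(1+\log_B^+\frac{\tau_s-\tau_{s-1}}{r(\tau_s)}\Bigr)=O\bigl(1+Q(I^+)/z\bigr).
\]
\end{lemma}

When the reference makes few queries, it also shows that good guards exist. For $J=[b,b+\ell]$ put $J^*=(b,b+3\ell]$. For $0<\delta\le\ell/2$, call $(J,\delta)$ \emph{quiet} if $\A$ has degree at most $x$ on $J^*$ and $Q(J^*)\le q\ell/(16\delta)$. Call a cone $(i,p)$ with $p\le b$ \emph{valid} for $J$ if $\A$ does not query $i$ in $(p,b+3\ell]$.

\begin{lemma}\label{lem:guards}
Let $(J,\delta)$ be quiet, and suppose that we have queried every member by time $b$. There are numbers $a_j\in(0,\infty]$, and a set $A_c$ of $m+\Delta$ members for each valid cone $c$, that do not depend on our queries and have the properties below. Call our latest query to $j$ \emph{overdue} at time $t\in J$ if
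\[
a_j\ge2\delta\quad\text{and}\quad p_j+a_j<t+\min(a_j/2,\ell).
\]
\begin{enumerate}
\item[(a)] For $0<s\le2\ell$, at most $qs/(4\delta)$ members have $a_j<s$.
\item[(b)] Let $\delta\le\sigma\le\ell$, $j\in A_c$ and $a_j\ge2\sigma$. At every time $t\in J$ we have $j\in P_c(\sigma)$. Moreover, either $j$ guards $c$ through $t+\sigma$ or our latest query to $j$ is overdue.
\item[(c)] Apart from inherited queries, only $O((q\ell/\delta)\log\rho)$ of our queries are ever overdue in $J$. A query is \emph{inherited} if it is our last query to its entity before some query of $\A$ to that entity made no later than $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=q/(4\delta)$. Consider the times $t$ for which some interval $[t-s,t]$ contains more than $\lambda s$ of the queries of $\A$ in $J^*$. By the Hardy--Littlewood maximal inequality, they have measure at most $3Q(J^*)/\lambda<\ell$. Choose $t^*\in[b+2\ell,b+3\ell]$ that is not such a time. Let $p^*_j$ be the last time up to $t^*$ at which $\A$ queries $j$, and put $a_j=t^*-p_j^*$. This gives (a).

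Let $A_c$ consist of $m+\Delta$ members whose regions under $\A$ miss the region of $c$ at time $t^*$. They exist because $c$ is valid. For $j\in A_c$ we have $g_c(j,p_j^*)>2a_j$, and hence
\[
g_c(j,s)>2\min(a_j,\,t^*-s)\qquad\text{for all }s\le t^* .
\]
Take $s=p_j$. Since $t+\sigma\le t^*$, we get $j\in P_c(\sigma)$, and $j$ guards $c$ through $t+\sigma$ unless $p_j+a_j<t+\sigma$. This gives (b).

An overdue query satisfies $p_j<p_j^*$ and $p_j<t-a_j/2$. If $p_j^*\le b$, it is inherited. At most $Q(J^*)$ members have $p_j^*>b$, and each has at most $2+2\ell/a_j$ queries that become overdue. Among those with $a_j\ge2\delta$, the $e$th smallest $a_j$ is at least $\max(2\delta,e/\lambda)$. Summing over $e\le n=O(q\rho)$ gives (c).
\end{proof}

If we sweep at time $t_0$, the number of our queries from then on that are inherited, for any intervals starting before a time $t^\circ$, is at most $Q((t_0,t^\circ))$.

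\section{Continuous Query Optimization: A Single Group}\label{sec:group}

\subsection{Epochs}

An \emph{epoch of cost $\beta$} is a procedure that starts with a sweep at a time $t_0$, always makes $O(\beta n)$ queries, and maintains degree at most $x+\Delta$ until it stops. It must also satisfy the following condition.
\begin{quote}
(E) Suppose that on $(t_0,t^\circ)$ the reference has degree at most $x$ and makes fewer than $\varepsilon n$ queries. Then, with probability at least $1/2$, the epoch does not stop before $t^\circ-r(t_0)/\rho^2$.
\end{quote}

\begin{lemma}\label{lem:single}
Given epochs of cost $\beta\ge1$ for $\rho\ge\rho_0$, there is, for every $\rho$, a scheme that maintains degree at most $x+\Delta$ in a group. Its expected number of queries in any interval $I$ is
\begin{enumerate}
\item[(i)] $O(\beta(Q(I^+)+n))$ if $\A$ has degree at most $x$ on $I^+$, and
\item[(ii)] $O(\rho\,Q(I^+)+\beta n)$ if $\A$ has ply at most $x$ on $I^+$.
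\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{pause} at time $t$ sweeps and then waits for time $r(t)/3$. Members at separation at least $r(t)$ keep disjoint regions meanwhile, so the degree is at most $x+\Delta$. The scheme alternates between $\lceil\beta\rceil$ pauses and one epoch. If $\rho<\rho_0$ it uses pauses only, and then (i) follows from (ii). Since $r$ is $2$-Lipschitz, a pause that begins less than $r(\tau)/6$ before a time $\tau$ ends after $\tau$.

(ii) By Lemma~\ref{lem:demand}(a), we may apply Lemma~\ref{lem:cut} with $z=q$ and $B=2+1/c_d$. A pause that begins at $t\in[\tau_{s-1},\tau_s)$ lasts at least $(\tau_s-t)/(3B)$. So the time remaining until $\tau_s$ falls geometrically until it is below $r(\tau_s)/6$. Hence $O(1+Q(I^+)/q)$ pauses begin in $I$. All but $O(1)$ epochs can be charged to them at $O(n)$ queries each.

(i) By Lemma~\ref{lem:demand}(c), we may apply Lemma~\ref{lem:cut} with $z=\varepsilon n$ and $B=\rho$. Consider an epoch that starts at $t\in[\tau_{s-1},\tau_s)$, and put $y=\tau_s-t$. If $y<r(\tau_s)/6$, it is the last epoch to start before $\tau_s$. Otherwise $r(t)\le8y$. By (E), with conditional probability at least $1/2$, the remaining time then falls to at most $8y/\rho^2\le y/\rho$. So the expected number of epochs that start in $I$ is $O(1+Q(I^+)/n)$. Each costs $O(\beta n)$ together with its pauses.
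\end{proof}

Both of our epochs divide time into \emph{steps} and have two tiers. The \emph{lower tier} aims to make each step $[t,t+\gamma]$ \emph{safe}, meaning that for every member $u$ the cone $(u,t)$ has $m$ guards through $t+\gamma$. In a safe step, one query to $u$ bounds its degree for the rest of the step. We call such a query an \emph{activation}, and call $u$ \emph{active} until the step ends.

The \emph{upper tier} keeps activations rare. Each member has a \emph{working cone}, given by one of our earlier queries to it, whose region therefore contains its actual region. Steps are divided into \emph{rounds}. At the start of a round we search for guards. We activate every inactive member whose working cone is left with fewer than $m$ guards through the end of the round. In safe steps this maintains degree at most $x+\Delta$.

\subsection{A Scheme to Maintain Low Degree: Deterministic Epochs}

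Put $\Lambda=M\ln^2\rho$, $U=n\sqrt\rho\,\Lambda$ and $V=\lceil4U/x\rceil$. An \emph{attempt of length $L$} starts with a sweep and runs for time $L$, in steps of length $\gamma=L/2^{\lceil\log_2\rho\rceil}$. It halts early if its queries and votes (defined next) together reach $U$. We measure time from the start of the attempt.

\paragraph{Repair.}
The procedure $\textsc{Repair}(\sigma,m^\circ)$ acts at a time $t$ on a family of cones. Let $f_c$ be $m^\circ$ minus the number of guards of $c$ through $t+\sigma$. Let the \emph{list} $Y_c$ be $P_c(\sigma)$ without these guards. Let $D$ be the set of cones in the family with $f_c\ge1$. Call $c\in D$ \emph{long} if $|Y_c|>\sqrt\rho\,(f_c+q)$, and \emph{short} otherwise. These notions are kept up to date. While $|D|>q\sqrt\rho$, do the following.
\begin{itemize}
\item If at least half of $D$ is long, make a \emph{greedy query}: query a member $j$ that maximizes the sum of $1/|Y_c|$ over the long cones with $j\in Y_c$.
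\item Otherwise let some short cone $c$ \emph{vote}: it adds $1/|Y_c|$ to the \emph{credit} of every member of $Y_c$. Every member whose credit is now at least one is queried.
\end{itemize}
Any query resets the credit of its entity to zero.

\paragraph{The lower tier.}
Its family consists of the cones $(i,0)$, each of which is discarded once it has voted $V$ times in this tier. The \emph{levels} are $s=\gamma,2\gamma,4\gamma,\dots,s_{\max}$, where $s_{\max}$ is the largest such value at most $\rho\gamma/100$. At each multiple of $s$, treating higher levels first, we call $\textsc{Repair}(7s,m_s)$ with $m_s=m-q(s/\gamma-1)$.

Let $H_s$ be the set of members whose cones then remain in the family and are not in $D$. We have $|H_s|\ge n-U/V-q\sqrt\rho\ge n-x/2$. For each $i\in H_s$, fix a set $S_{i,s}$ of $\max(m_s,0)$ of its guards. Then query a set $R_s\subseteq H_s$. For $s=s_{\max}$ take $R_s=H_s$. Otherwise choose $R_s$ so that
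\[
|R_s\setminus S_{i,2s}|\ge 2qs/\gamma+5^d\qquad\text{for all } i\in H_{2s}.
\]
Each set $H_s\setminus S_{i,2s}$ has at least $x/2$ members, and the right side is at most $x/4$. A random choice therefore shows that $|R_s|=O(qs/\gamma+\log n)$ suffices. These sets cost $O(n\log\rho)$ queries per attempt.

\begin{lemma}
Every step of an attempt is safe.
\end{lemma}

\begin{proof}
Consider a step $[t,t+\gamma]$ and a member $u$. Let $s$ be the least level for which some $i\in H_s$ has $\|\zeta_u(t)-\zeta_i(t)\|\le6s$. The region of $(u,t)$ at time $t+\gamma$ lies in the region of $(i,0)$ at time $t+\gamma+6s$. Hence all of $S_{i,s}$ guard $(u,t)$ through $t+\gamma$. If $s=\gamma$ we are done.

Otherwise put $s'=s/2$, or $s'=s_{\max}$ if $s$ does not exist. At time $t$, all centres in $R_{s'}$ are farther than $6s'$ from $\zeta_u(t)$. By packing, all but $5^d$ are also farther than $4$, and hence farther than $2+3s'$. The region of $j\in R_{s'}$ at time $t+\gamma$ lies within $1+2s'$ of $\zeta_j(t)$. So all but $5^d$ members of $R_{s'}$ are guards. In both cases this gives at least $m$ guards in total.
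\end{proof}

\paragraph{The upper tier.}
Each step is divided into \emph{stages}, with round lengths $\delta=\gamma/2,\gamma/4,\dots$. The \emph{size} of a stage is $q\gamma/\delta$. A stage gives way to the next, at the same instant, once its votes reach $\sqrt\rho\,\Lambda$ times its size.

Each round starts with $\textsc{Repair}(\delta,m)$ on the working cones of the inactive members. When a cone votes, its entity is activated and the cone leaves the family. When the call ends, the entities of the cones still in $D$ are activated. The working cones start as $(i,0)$. One that has voted $V$ times in this tier is replaced, by a fresh query, at the start of the next step.

\begin{lemma}\label{lem:det}
There are deterministic epochs of cost $\sqrt\rho\log^3\rho$.
\end{lemma}

\begin{proof}
Assume the hypothesis of (E). We first show that an attempt that starts more than $3L$ before $t^\circ$ does not halt early. In this argument the hidden constants do not depend on $M$.

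The first stages have total size at most $4q\rho$, and the others at most $2U/(\sqrt\rho\Lambda)=2n$. So the two tiers make $O(\rho)$ calls to \textsc{Repair}. They use $O(n)$ cones. They use $O(\log\rho)$ pairs $(\sigma,m^\circ)$, since the upper tier has at most $n$ votes per step. Activations at the ends of calls cost $O(n\sqrt\rho)$.

\emph{Greedy queries.} By averaging, the maximized sum is at least $|D|/(2n)$. At least half of it comes either from cones that gain a guard or from cones that suffer an elimination.

In the first case, $\sum_c\ln(\max(f_c,0)+q)$ falls by at least $\sqrt\rho\,|D|/(4n)$. Each term has range $O(\log\rho)$, and $D$ only shrinks during a call. So $|D|$ halves within $O(q\sqrt\rho\log\rho)$ such queries, and a call has $O(q\sqrt\rho\log^2\rho)$ of them.

For the second case, sum $\ln\max(|P_c(\sigma)|-m^\circ+1,\,q)$ over all cones and all pairs $(\sigma,m^\circ)$ with $m^\circ\ge1$. For a long cone, $|P_c(\sigma)|-m^\circ+1=|Y_c|-f_c+1$ lies between $q+1$ and $|Y_c|$. An elimination thus lowers its term by at least $1/|Y_c|$, and the sum falls by at least $|D|/(4n)=\Omega(1/\sqrt\rho)$. It can fall by only $O(n\log^2\rho)$ in total.

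Altogether there are $O(n\sqrt\rho\log^2\rho)$ greedy queries.

\emph{Votes.} For the lower tier we use Lemma~\ref{lem:guards} with $J=[0,L]$ and $\delta=7\gamma$. This pair is quiet because $\varepsilon$ is small. For a stage of the upper tier we use its step as $J$, and its own $\delta$.

The stages of a step $J$ that are not quiet have total size $O(Q(J^*))$. Over all steps they contain $O(\varepsilon U)$ votes.

A query of $\A$ invalidates at most one cone of the lower tier. In the upper tier it invalidates the current working cone of its entity, and affects earlier ones in at most three steps. So invalid cones cast $O(\varepsilon nV)=O(\varepsilon U)$ votes.

Now consider a vote by a valid cone $c$ under a quiet pair, and let $A=\{j\in A_c:a_j\ge2\sigma\}$. By Lemma~\ref{lem:guards}(a), $A$ omits at most $qs/(2\gamma)$ members of $A_c$ at level $s$, and at most $q/2$ in the upper tier. In both cases $|A|\ge m^\circ-1+\lceil q/2\rceil$. By~\eqref{eq:missing}, at least $(f_c+q)/3$ members of $A$ are not guards. By Lemma~\ref{lem:guards}(b), they lie in $Y_c$ and their latest queries are overdue. The vote gives them credit at least $1/(3\sqrt\rho)$ in total. A member receives less than two units of credit between consecutive queries. By Lemma~\ref{lem:guards}(c), $O(n\log\rho)$ queries become overdue, so there are $O(n\sqrt\rho\log\rho)$ such votes.

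Each vote accounts for $O(1)$ further queries in the aggregate. Queries and votes therefore total $O(n\sqrt\rho\log^2\rho+\varepsilon U)=O(U/M)$, which is less than $U$ for large $M$.

\emph{The epoch.} Let $r=r(t_0)$. Make three attempts of each length $L=\rho r,\rho r/2,\dots$, ending with the first $L\le r/(3\rho^2)$. Lemma~\ref{lem:demand}(c) gives $t^\circ-t_0\le\rho r$. By induction, the time remaining until $t^\circ$ is at most $6L$ before the attempts of length $L$, and at most $3L$ after them. This proves (E), using $O(U\log\rho)$ queries.
\end{proof}

\subsection{A Scheme to Maintain Low Degree: Randomized Epochs}

To remove the logarithms, we make almost every part of the epoch cheaper by a power of $\rho$. Let $F$ be the largest power of two with $F^{100}\le\rho$, so that $\sqrt\rho=\Theta(F^{50})$. Put $r=r(t_0)$. The step length $\gamma$ starts at $r$ and is occasionally halved. The epoch stops as soon as
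\begin{enumerate}
\item[(S1)] it has completed $\lceil\rho\rceil$ steps, or
\item[(S2)] $\gamma<r/\rho^4$, or
\item[(S3)] an activation yields a cone with fewer than $m$ guards through the end of the step, or
\item[(S4)] it has made $Mn\sqrt\rho$ queries.
\end{enumerate}
Because of (S3), the degree bound holds for every outcome of the random choices.

\paragraph{The lower tier.}
Choose $F$ members, the \emph{roots}, independently and uniformly. Each root $i$ runs a \emph{tracker} for the cone $c=(i,t_0)$. Let $s_j$ be the time of this tracker's own latest query to $j$, initially $t_0$. Let $w_j$ be the largest number $2^kr$, with $k\in\mathbb Z$, in the range $[r/\rho^4,\min(g_c(j,s_j),4\rho r)]$, or zero if there is none. The tracker's \emph{top set} consists of the $m$ members with the largest $w_j$, with ties broken by index. The tracker is \emph{healthy} if, for all $1\le e\le m$, the $e$th smallest $w_j$ in its top set is at least
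\[
\theta_e(\gamma)=20\gamma\max\bigl(1,\,e/(qF)\bigr).
\]

At the start $t$ of a step, each tracker repeats the following for as long as it is healthy: if some $j$ in its top set has $t-s_j>w_j/10$, it queries $j$ and updates its data. If at least $F/(4\kappa)$ trackers are then unhealthy, we halve $\gamma$ and repeat. Thus the roots and the trajectories determine all step lengths and top sets.

Independently, split the members uniformly at random into batches $1,2,\dots$ of size $qF^2$, the last possibly smaller. At the start of a step, query each member of batch $k$ that has not been queried within the last $(k-1)\gamma$ time units.

\begin{lemma}\label{lem:lowertier}
The lower tier makes $O(nF^2\log\rho)$ queries. Under the hypothesis of (E), with probability at least $3/4$, none of (S1)--(S3) stops the epoch before $t^\circ-r/\rho^2$.
\end{lemma}

\begin{proof}
\emph{Cost.} Both $\gamma$ and each $w_j$ take $O(\log\rho)$ values and never increase. While $\gamma$ is constant, a member of batch $k$ receives a batch query at most once in $k$ steps. So the batches cost $O(nF^2\log\rho)$.

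For one tracker, a decrease of some $w_j$ changes the top set by at most one exchange. Hence there are $O(n\log\rho)$ maximal periods in which a member $j$ stays in the top set with $w_j$ and $\gamma$ constant. Successive queries to $j$ in such a period are more than $w_j/10$ apart, and the tracker is healthy between them. For a healthy top set, $\sum_j\gamma/w_j=O(qF\log\rho)$. So each tracker costs $O(nF\log\rho)$.

\emph{The roots are representative.} Call a member $i$ \emph{$\gamma$-crowded} at time $t$ if, for some $1\le e\le m$, at most $m-e$ members have margin greater than $2\theta_e(\gamma)$ against $(i,t_0)$. This property persists in time. Since $\theta_e(\gamma)\le\rho r$, the root of an unhealthy tracker is $\gamma$-crowded.

At a time $t$, let $b_u$ be the radius of the smallest closed ball about $\zeta_u(t)$ that contains at least $x/2$ centres. By packing, $b_u>8$. Scan these balls in order of increasing radius, and select each one that is disjoint from those already selected. At most $2\kappa$ are selected. For every $u$, some selected ball lies within distance $3b_u$ of $\zeta_u(t)$.

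A step can start at only $O(\rho^5)$ possible times. By Chernoff bounds, with probability $1-\rho^{O(1)}e^{-\Omega(F)}$ the following hold at all these times and for all permitted $\gamma$:
\begin{itemize}
\item every selected ball contains more than $F/(4\kappa)$ roots;
\item if at least $F/(4\kappa)$ roots are $\gamma$-crowded, then so are at least $n/(8\kappa)$ members.
\end{itemize}
Fix such a choice of roots.

\emph{(S1) and (S2).} Whenever a value $\gamma$ is adopted, at least $n/(8\kappa)>\varepsilon n$ members are $2\gamma$-crowded. For the initial value, the set $C$ in the proof of Lemma~\ref{lem:demand} supplies them. One of these members is not queried by $\A$ in $(t_0,t^\circ)$. Apply Lemma~\ref{lem:demand}(b) to it repeatedly with $\theta=\theta_e(2\gamma)$. Here $\theta=O(\gamma\rho/F)$ and $e+\Delta\ge q\theta/(40\gamma)$. So there is $k_0=O(\rho/F)$ such that, for $k\ge k_0$, every later interval of length $k\gamma$ ending before $t^\circ$ contains at least $kq/80$ queries of $\A$.

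Values of $\gamma$ that last fewer than $k_0$ steps account for fewer than $\rho/2$ steps. If (S1) occurred before $t^\circ$, then $\A$ would make at least $q\rho/160\ge\varepsilon n$ queries, a contradiction. If (S2) occurs at time $t$, taking $k=\rho$ shows that $t^\circ\le t+\rho\gamma<t+r/\rho^2$.

\emph{(S3).} Fix a step $[t,t+\gamma]$ and a member $u$. Some root $i$ with a healthy tracker has its centre within $3b_u$ of $\zeta_u(t)$. For $j$ in its top set,
\[
\|\zeta_j(s_j)-\zeta_i(t)\|\ge 2+w_j-(t-s_j)\ge2+0.9w_j .
\]
At time $t+\gamma$, the radii of the regions of $(j,s_j)$ and $(u,t)$ sum to at most $2+0.1w_j+2\gamma\le2+0.2w_j$. So $j$ guards $(u,t)$ through $t+\gamma$ if $w_j\ge5b_u$. If $b_u\le4\gamma$, this covers the whole top set.

Otherwise put $k=\lceil b_u/(8\gamma)\rceil$. By health, fewer than $2kqF$ members of the top set have $w_j<5b_u$. Call $j$ \emph{far} if $\|\zeta_j(t)-\zeta_u(t)\|\ge b_u$. Every far member of the first $k$ batches is a guard, because $2+2(k-1)\gamma+2\gamma<b_u$. More than $n-x/2\ge m$ members are far, so we are done if these batches contain everyone. If they do not, note that at least $x/2$ far members lie outside the top set. With probability $1-e^{-\Omega(qF^2)}$, the first $k$ batches contain at least $kqF^2/(4\kappa)\ge2kqF$ of them.

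A union bound over the $O(q\rho^2)$ choices of step and member shows that, with probability $1-o(1)$ as $\rho\to\infty$, every step is safe.
\end{proof}

\paragraph{The upper tier.}
We sweep once every $F^{50}$ steps. Put $h=F^{10}$. The steps are arranged in \emph{blocks}; a new block starts after $h$ steps or when $\gamma$ changes. To a block starting at time $b$ we associate $\ell=h\gamma$ and $J=[b,b+\ell]$. The working cones start as $(i,t_0)$. At the start of a block, each working cone that has led to at least $M\sqrt\rho$ activations is replaced by a fresh query.

A block is divided into \emph{stages}. The first has round length $\delta$ equal to the largest number $r/F^k\le\gamma$ with $k$ an integer, and each later stage divides $\delta$ by $F$. The \emph{size} of a stage is $q\ell/\delta$. A stage gives way to the next, at the same instant, once its activations reach $F^{49}$ times its size.

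A stage uses two scales, $\delta$ and $\Gamma=h\delta\le\ell$. At its start it draws two fresh samples $R_\delta$ and $R_\Gamma$, which contain each member independently with probabilities
\[
\pi_\delta=F^{-54},\qquad \pi_\Gamma=F^{-44}.
\]
For $\sigma\in\{\delta,\Gamma\}$, it queries $R_\sigma$ at once and then every $\sigma$ time units.

In a round $[t,t+\delta]$, ``guard'' means guard through $t+\delta$. The \emph{$\sigma$-list} of $c$ is $P_c(\sigma)$ without the guards of $c$. Let $D$ be the set of working cones of inactive members that have fewer than $m$ guards. Call $c\in D$ \emph{ripe} if it has at least $m-qh$ guards and $m\le|P_c(\delta)|\le m+qF^{70}$. After the sample queries, repeat the following until $D$ is empty.
\begin{itemize}
\item If $|D|\ge qF^{40}$ and some member lies in the $\delta$-lists of at least $|D|/(4h)$ ripe cones, query it. This is a \emph{greedy query}.
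\item Otherwise choose $c\in D$ uniformly. Query a uniformly random member of its $\Gamma$-list, if there is one, and activate the entity of $c$.
\end{itemize}

\begin{lemma}\label{lem:rand}
This procedure is a randomized epoch of cost $\sqrt\rho$.
\end{lemma}

\begin{proof}
Assume the hypothesis of (E). We show that the expected number of queries before $t^\circ$ is at most $Cn\sqrt\rho$, with $C$ independent of $M$. For $M\ge4C$, Markov's inequality and Lemma~\ref{lem:lowertier} then give (E). Terms that are $o(n\sqrt\rho)$ for fixed $M$ are \emph{negligible}, since $\rho_0$ is chosen after $M$.

The sweeps cost $O(n\sqrt\rho)$, and the lower tier is negligible. By (S4) there are at most $2n$ working cones. There are $O(\rho/h)$ blocks, and first stages have size at most $qhF$. Again by (S4), the total size of all stages is
\[
W=O(nF)+Mn\sqrt\rho/F^{48}=O(MnF^2).
\]
So $WF^{47}$ is negligible. There are at most $W/q$ rounds, and the samples cost $O(WF^{46})$ in expectation.

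A block has at most $nh$ activations, so $\delta\ge r/\rho^6$ throughout. Hence $\delta$ and $\Gamma$ take only $O(1)$ different values in the epoch.

\emph{Greedy queries.} A greedy query either gives a guard to at least $|D|/(8h)$ ripe cones, or causes an elimination from $P_c(\delta)$ for that many. In a round, a cone gains at most $qh$ guards while ripe. So $|D|$ halves within $O(qh^2)$ queries of the first kind, and there are $O(Wh^2\log\rho)$ of these in all. For each $\delta$, a cone suffers at most $qF^{70}+1$ eliminations while ripe. A query of the second kind causes at least $qF^{30}/8$, so there are $O(nF^{40})$ of these. Both counts are negligible.

\emph{Activations.} All remaining queries can be charged to activations. We put each activation in the first of the following classes that applies at the moment its cone $c$ is chosen.

\smallskip\noindent
\emph{1. The interval $J^*$ of the block reaches $t^\circ$.} This concerns at most three blocks for each $\gamma$, and so $O(nh\log\rho)$ activations.

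\smallskip\noindent
\emph{2. The pair $(J,\delta)$ is not quiet.} Such stages of one block have total size $O(Q(J^*))$. Every time lies in $O(\log\rho)$ of the intervals $J^*$. So this class has $O(nF^{49}\log\rho)$ activations.

\smallskip\noindent
\emph{3. The cone is not valid for $J$.} A query of $\A$ invalidates the current working cone of its entity, and affects earlier ones in $O(\log\rho)$ blocks. So this class has at most $\varepsilon n(M\sqrt\rho+O(h\log\rho))=O(n\sqrt\rho)$ activations.

\smallskip\noindent
\emph{4. $|D|<qF^{40}$.} There are at most $WF^{40}$ such activations.

\smallskip
From now on Lemma~\ref{lem:guards} applies. Put $\mu=m-1+\lceil q/2\rceil$. By part (a), we can fix, for the stage and the cone, a set $A\subseteq A_c$ of $\mu$ members with $a_j\ge2\delta$. For $\sigma\in\{\delta,\Gamma\}$ let $Z_\sigma=\{j:g_c(j,t)>2\sigma\}$, where $t$ is the start of the round. Every member of $R_\sigma\cap Z_\sigma$ is a guard.

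\smallskip\noindent
\emph{5. For some $\sigma\in\{\delta,\Gamma\}$, $\;|P_c(\sigma)|-\mu>F\max(|Z_\sigma|-\mu,\,q)$.} After the next sweep, $P_c(\sigma)\subseteq Z_\sigma$. So the quantity $|P_c(\sigma)|-\mu$, which lies between $qF$ and $n$, falls to less than $1/F$ of its value. For each cone and each value of $\sigma$, this can happen in only $O(1)$ of the periods between sweeps. In each period the cone leads to at most $F^{50}$ activations. So this class has $O(n\sqrt\rho)$ activations.

\smallskip\noindent
\emph{6. For some $\sigma\in\{\delta,\Gamma\}$, $\;\pi_\sigma|Z_\sigma\setminus A|\ge qF$ but $|R_\sigma\cap(Z_\sigma\setminus A)|<\pi_\sigma|Z_\sigma\setminus A|/2$.} For every cone and every possible round of a stage, $Z_\sigma\setminus A$ is determined before the samples are drawn. The expected number of such cones is therefore at most $2ne^{-qF/8}\le1$ per round.

\smallskip
Now let $X$ be the set of members of $A$ that are not guards. By~\eqref{eq:missing}, $|X|$ is at least $q/2$, at least the number of guards that $c$ lacks, and at least the number of its guards outside $A$. Since class 6 does not apply, $|Z_\sigma|-\mu\le|Z_\sigma\setminus A|\le(2|X|+qF)/\pi_\sigma$. Since class 5 does not apply,
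\begin{equation}\label{eq:short}
|P_c(\sigma)|-\mu\le F\,(2|X|+qF)/\pi_\sigma\qquad\text{for }\sigma\in\{\delta,\Gamma\}.
\end{equation}
Call $j$ \emph{recent} if $a_j<2\Gamma$. By Lemma~\ref{lem:guards}, at most $qh/2$ members are recent, and all other members of $A$ lie in $P_c(\Gamma)$. Also $A\subseteq P_c(\delta)$, and our latest query to each member of $X$ is overdue.

\smallskip\noindent
\emph{7. At most half of $X$ is recent.} The $\Gamma$-list contains at least half of $X$. It is contained in $(P_c(\Gamma)\setminus A)\cup X$, so by~\eqref{eq:short} its size is at most
\[
F^{45}(2|X|+qF)+qh/2+|X|=O(F^{46}|X|).
\]
The random query thus supersedes an overdue query with conditional probability $\Omega(F^{-46})$. A query can be superseded only once. By Lemma~\ref{lem:guards}(c), the expected size of this class is $O(F^{46}(W\log\rho+n))$.

\smallskip\noindent
\emph{8. More than half of $X$ is recent.} Then $|X|<qh$. By~\eqref{eq:short},
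\[
m\le\mu\le|P_c(\delta)|\le\mu+3qF^{65},
\]
so $c$ is ripe. Its $\delta$-list contains more than $q/4$ of the at most $qh/2$ recent members. If half of the cones in $D$ were of this kind, some recent member would lie in the $\delta$-lists of at least $|D|/(4h)$ ripe cones, and we would have made a greedy query instead. As $c$ is uniform in $D$, the expected size of this class is at most that of all the other classes together.

\smallskip
Classes 1, 2, 4, 6 and 7 are negligible. Classes 3 and 5 have size $O(n\sqrt\rho)$, with a constant independent of $M$. This proves the claim.
\end{proof}

\section{Continuous Query Optimization: General Entity Sets}\label{sec:general}

A coarse form of monitoring, which is competitive up to a constant factor, divides the general problem among groups. The proof of the following lemma is in Appendix~\ref{app:groups}.

\begin{lemma}\label{lem:groups}
For every $\rho$ there is a deterministic scheme that makes \emph{coarse} queries and opens sets $G$ of at most $\kappa x$ entities, each for a time interval $I_G$, with the following properties.
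\begin{enumerate}
\item[(a)] At every time, each entity $u$ lies in a currently open set that contains all entities whose coarse regions meet that of $u$.
\item[(b)] For every entity $j$ and time $t$, only $O(1)$ sets $G$ have $j\in G$ and $t\in I_G^+$.
\item[(c)] Suppose that $\A$ has ply at most $x$ on $T$. Then the number of coarse queries in $T$, and the sum of $|G|$ over the sets with $I_G\cap T\ne\emptyset$, are both $O(Q(T)+N)$.
\end{enumerate}
\end{lemma}

Together with the schemes for a single group, this gives our main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge1$, $x>X_d$, $0\le\Delta\le x$ and $\rho=(x+\Delta)/(1+\Delta)$. There is a randomized online scheme with $\beta=\sqrt\rho$, and a deterministic one with $\beta=\sqrt\rho\log_2^3(2\rho)$, that always maintains degree at most $x+\Delta$ and has the following guarantee. For all trajectories, every interval $T$ and every reference $\A$, its expected number of queries in $T$ is
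\begin{enumerate}
\item[(i)] $O\bigl(\beta\,(Q(T^+)+N)\bigr)$ if $\A$ has degree at most $x$ on $T^+$, and
\item[(ii)] $O\bigl(\rho\,Q(T^+)+\beta N\bigr)$ if $\A$ has ply at most $x$ on $T^+$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the scheme of Lemma~\ref{lem:groups}. On each open set with more than $x+\Delta$ entities, run a separate copy of the scheme of Lemma~\ref{lem:single}, with the epochs of Lemma~\ref{lem:rand} or Lemma~\ref{lem:det}. The actual region of an entity lies in its coarse region and in its region under each copy. By property (a), the degree is at most $x+\Delta$.

Apply Lemma~\ref{lem:single} to each copy with $I=I_G\cap T$. Then $I^+\subseteq I_G^+\cap T^+$. By (b), each query of $\A$ is counted for $O(1)$ copies. By (c), the group sizes sum to $O(Q(T)+N)$. Adding the bounds, and using $\beta=O(\rho)$ for (ii), proves the theorem.
\end{proof}

\section{Limitations on Competitiveness}\label{sec:lower}

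In the following example a long convoy follows a small front party. From time to time a few hidden members of the convoy make a detour. An online scheme must either find them or keep querying the whole front party.

\begin{theorem}\label{thm:lower}
Let $d\ge2$, and let $\rho$ exceed a suitable absolute constant. Consider any online scheme, possibly randomized, that always maintains degree at most $x+\Delta$. For every integer $K\ge1$ there are trajectories of $N=x+2q$ entities, an interval $T$, and a reference of degree at most $x$ at all times, such that $Q(T^+)=O(Kx\sqrt\rho)$ while the online scheme makes $\Omega(Kx\rho)$ queries in $T$ in expectation.
\end{theorem}

\begin{proof}
Put $a=\lceil\sqrt\rho\rceil$, $w=4N$, $D=aw$ and $v=2/a$. Time is divided into \emph{periods} of length $L=aD$. The reference must keep each region disjoint from $2q$ others, and the online scheme from $q+1$ others.

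\emph{The trajectories.} All motion is in a plane. By default, entities travel along the first axis at unit speed. In the frame that moves with them, $qa$ \emph{front} entities occupy the slots $D,D+4,\dots$, and the remaining \emph{rear} entities occupy the slots $0,-4,\dots$. There are at least $x/2$ rear entities.

A \emph{detour} consists of two periods at velocity $(1-v,\sqrt{2v-v^2})$ followed by two at velocity $(1-v,-\sqrt{2v-v^2})$. The entity falls back by $2D$ per period, and ends in a slot $8D$ behind its initial one.

Let $k=\lfloor x/(8q)\rfloor=\Theta(\rho)$. A \emph{cycle} has $k+7$ periods. Choose $k$ disjoint \emph{teams} of $2q$ rear entities uniformly at random. Team $i$ begins a detour at the start of period $i$. In the last four periods, all entities outside the teams make a detour together. This restores the initial arrangement. Cycles are repeated independently, and $T$ consists of the first $K$.

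The entities remain disjoint. Indeed, all initial and final slots are at least $4$ apart. An entity on a detour that is within $2$ of the axis is horizontally within $2$ of one of its own two slots. Entities that begin a detour together keep their distance, and different teams that are both on detours are at least $2D-w$ apart horizontally.

\emph{The reference.} In the first period and the last six, it sweeps every $D/4$ time units. This suffices, because front and rear centres are always at least $D$ apart. In period $i+1$, for $1\le i\le k$, it queries all front entities at the start. It also queries team $i$ and $2q$ fixed front entities at the start and every $D/4$ time units. This costs $O(aN+kqa)=O(x\sqrt\rho)$ per cycle.

In the moving frame, rear regions stay to the left of coordinate $1$, and the $2q$ chosen front regions stay to the right of $D/2-1$. So every rear region misses $2q$ others.

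For a front entity, use the fixed frame, and measure position and time $\tau$ from the departure of a member of team $i$. The front entity is queried at time $L$ at the point $(L+y,0)$, for some $y\in[D,2D]$. For $L\le\tau\le2L$, the squared distance from this point to the team member is
\[
(\tau-L-y)^2+2v\tau(L+y)\ \ge\ (\tau-L-y)^2+4D\tau\ \ge\ (\tau-L+D)^2 .
\]
The last step uses $(D+y)(2(\tau-L)+D-y)\le3D\tau$. So the team member has margin at least $D-2>D/2$. By~\eqref{eq:disjoint}, every front region misses all $2q$ regions of team $i$.

\emph{The online scheme.} Fix a period $i$ with $4\le i\le k$. We show that the scheme makes $\Omega(x)$ queries in periods $i-3,\dots,i$ in expectation. Call a member of one of the teams $i-3,\dots,i$ \emph{found} if it is queried after its departure and by the end of period $i$.

Given the other teams, a team is a uniformly random subset of size $2q$ of at least $x/4$ candidates. During these periods a query to a candidate reveals at most whether it belongs to the team, and before the departure it reveals nothing. So the first $x/1000$ queries after the departure find at most $8q/1000$ members in expectation. By Markov's inequality, with probability at least $1/2$, either the four periods contain more than $x/1000$ queries or fewer than $q/2$ members of the four teams are found. Assume the latter.

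Let $t$ lie in period $i$, at least $5D$ after its start. Suppose that some front entity $u$ is not queried in $(t-5D,t]$. Its region contains the segment of length $10D$ behind it, and so contains all initial and final rear slots. The region of every rear entity that is not found contains one of these slots. Hence more than $q/2$ front regions miss the region of $u$. Front entities are within $w$ of each other, so each of those was queried in $(t-w,t]$.

Now take any subinterval of period $i$ of length $10D$. If such an entity $u$ exists at every time in its second half, the subinterval contains at least $(5D/w)(q/2)\ge qa$ queries. Otherwise it contains a query to each of the $qa$ front entities. So the period contains at least $\lfloor a/10\rfloor qa=\Omega(x)$ queries.

Summing over disjoint runs of four periods gives $\Omega(x\rho)$ expected queries per cycle. By averaging, some fixed choice of teams gives the stated bound.
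\end{proof}

Since $K$ is arbitrary, no additive term that depends only on $x$, $\Delta$ and $N$ can compensate for a factor $o(\sqrt\rho)$.

\section{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:lower} determine, up to a constant, the optimal competitive factor for the number of queries needed to maintain low degree, in every fixed dimension $d\ge2$ and for all $0\le\Delta\le x$. The factor is $\Theta(\sqrt\rho)$ against a reference that bounds the degree. By~\cite{EK22} it is $\Theta(\rho)$ against one that bounds only the ply. One scheme attains both.

Several points remain open. For deterministic schemes, the bounds differ by a factor $O(\log^3\rho)$. The lower bound uses sideways motion and does not cover $d=1$. Our constants are large and have not been optimized, and our additive term is $O(\beta N)$, whereas the guarantee of~\cite{EK22} takes effect after $O(N)$ queries. Finally, our schemes query in batches, so they do not retain the granularity guarantee of~\cite{EK22}. It would be interesting to know whether one scheme can be optimal both in its number of queries and in their spacing.

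\begin{thebibliography}{99}

\bibitem{BHKR} R.~Bruce, M.~Hoffmann, D.~Krizanc and R.~Raman. Efficient update strategies for geometric computing with uncertainty. \emph{Theory of Computing Systems}, 38(4):411--423, 2005.

\bibitem{BEK} D.~Busto, W.~Evans and D.~Kirkpatrick. Minimizing interference potential among moving entities. In \emph{Proc.\ SODA}, 2019.

\bibitem{EK22} W.~Evans and D.~Kirkpatrick. Frequency-competitive query strategies to maintain low congestion potential among moving entities. arXiv:2205.09243, 2022.

\bibitem{EK23} W.~Evans and D.~Kirkpatrick. A frequency-competitive query strategy for maintaining low collision potential among moving objects. In \emph{Proc.\ WAOA}, 2023.

\bibitem{EK24} W.~Evans and D.~Kirkpatrick. Minimizing query frequency to bound congestion potential for moving entities at a fixed target time. \emph{Algorithms}, 17, 2024.

\bibitem{EKLS} W.~Evans, D.~Kirkpatrick, M.~L\"offler and F.~Staals. Minimizing co-location potential of moving entities. \emph{SIAM Journal on Computing}, 45(5), 2016.

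\bibitem{ET} W.~Evans and S.~A.~Tabatabaee. Minimizing the size of the uncertainty regions for centers of moving entities. arXiv:2304.10028, 2023.

\bibitem{HW} D.~Haussler and E.~Welzl. $\varepsilon$-nets and simplex range queries. \emph{Discrete \& Computational Geometry}, 2:127--151, 1987.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{Kahan} S.~Kahan. A model for data in motion. In \emph{Proc.\ STOC}, 1991.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:cut}}\label{app:cut}

Let $L=|I|>0$. Scan $I^+$ from its left end $\tau_0$. Make a cut whenever $\A$ has made at least $z$ queries since the last cut, and also at the right ends of $I$ and $I^+$. This gives $S\le2+Q(I^+)/z$ pieces, each with fewer than $z$ queries in its interior.

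Put $\ell_s=\tau_s-\tau_{s-1}$ and $y_s=\min(r(\tau_s),L)$. We have $\ell_s\le L$, and the hypothesis gives $\ell_s\le Br(\tau_{s-1})$. Hence $\ell_s\le By_{s-1}$ and $y_s\le y_{s-1}+2\ell_s\le3By_{s-1}$. It follows that
\[
\log_B^+\bigl(\ell_s/r(\tau_s)\bigr)\le\log_B(3By_{s-1}/y_s).
\]
Let $\tau_k$ be the left end of the longest piece after $I$. That piece has length at least $\eta L/S$, so $y_k\ge\eta L/(SB)$. The sum over $s\le k$ telescopes to at most $k\log_B(3B)+\log_B(SB/\eta)=O(S)$. \qed

\section{Proof of Lemma~\ref{lem:groups}}\label{app:groups}

Put $K=\kappa x$, and query all entities at time $0$. If $N\le K$, open the set of all entities forever. Otherwise let $R_i(t)$ be the distance from $\zeta_i(t)$ to the $K$th nearest other centre. This function is $2$-Lipschitz and satisfies $R_j\le R_i+\|\zeta_i-\zeta_j\|$. By packing, $R_i\ge10^4-1$.

\paragraph{Coarse queries.}
Suppose that $i$ receives a coarse query at time $t$. Let $\widetilde R$ be the value of $R_i$ computed from the latest coarse answers. Let $s_i$ be the power of two in $(\widetilde R/2000,\widetilde R/1000]$, and make the next coarse query to $i$ at time $t+s_i$. We claim that
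\begin{equation}\label{eq:scale}
R_i(t)/4000<s_i\le R_i(t)/500 .
\end{equation}
Inductively, each $j$ satisfies $498s_j\le R_j\le4002s_j$ until its next coarse query. So its recorded centre is in error by at most $(R_i+\|\zeta_i-\zeta_j\|)/498$. Centres within $R_i$ of $\zeta_i$ therefore appear within $2R_i$, and centres at distance at least $R_i$ appear at distance at least $R_i/2$. Thus $R_i/2\le\widetilde R\le2R_i$, which proves~\eqref{eq:scale}. In particular $s_i>1$.

\paragraph{The sets.}
Write $s=s_i$ and $k=\lfloor t/s\rfloor$. The \emph{cell} of this query consists of $s$, $k$, and the cube containing $\zeta_i(t)$ in a fixed grid of cubes of diameter $s$. If the cell has not occurred before, open the set $G$ of entities whose recorded centres are within $100s$ of $\zeta_i(t)$, with $I_G=[t,(k+2)s]$. Since $100s<\widetilde R$, we have $|G|\le K$. By the error bound, $G$ contains every entity whose true centre is within $80s$ of $\zeta_i(t)$, and only entities within $R_i(t)/4$.

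For (a), consider an entity $u$ at a time $t'$, and let $G$ be the set opened, as above, for the cell of its latest coarse query. Then $t'\in I_G$. Suppose that the coarse regions of $u$ and $j$ meet at time $t'$. The distance $y$ between their centres satisfies
\[
y\le2+2s+2s_j\qquad\text{and}\qquad s_j\le(y+4002s)/498,
\]
so $y\le21s$. Also $\|\zeta_u(t')-\zeta_i(t)\|\le2s$ and $t'-t\le2s$. Hence $\|\zeta_j(t)-\zeta_i(t)\|\le25s$, and $j\in G$.

For (b), note that $s<|I_G|\le2s$, and that every $j\in G$ has $R_j=\Theta(s)$ throughout $I_G^+$. Given $j$ and a time in $I_G^+$, this leaves $O(1)$ choices for $s$, for $k$ and for the cube.

\paragraph{The cost.}
Put $\Phi=\sum_j\int_T\dif t/R_j(t)$. An interval within $T$ between consecutive coarse queries to $j$ contributes $\Omega(1)$ to the integral for $j$. So does an interval $I_G\subseteq T$ with $j\in G$. By (b), both quantities in (c) are therefore $O(\Phi+N)$. It remains to show that $\Phi=O(Q(T)+N)$.

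Fix $t\in T$. Call $i$ \emph{fresh} if $\A$ has queried it less than $R_i(t)/4$ time units ago, and \emph{stale} otherwise. Let each stale $i$ send weight $1/(KR_i)$ to each of its $K$ nearest neighbours. An entity $j$ receives weight from $i$ only if $\|\zeta_i-\zeta_j\|\le R_i$, and then $R_i\ge R_j/2$.

Consider the senders to $j$ with $y\le R_i<2y$. The region of each under $\A$ contains a ball of radius $y/4$ that contains $\zeta_i(t)$. These balls lie within $5y/2$ of $\zeta_j(t)$ and have ply at most $x$. By volume there are at most $10^dx$ of them. Summing over $y=R_j/2,R_j,2R_j,\dots$ shows that $j$ receives at most $4\cdot10^dx/(KR_j)\le1/(2R_j)$. So the fresh entities contribute at least half of $\sum_j1/R_j(t)$.

If a query at time $p$ makes $i$ fresh at time $t$, then $R_i(t)/2<R_i(p)<3R_i(t)/2$ and $t-p<R_i(p)/2$. The integral of $1/R_i$ over all such $t$ is thus less than one. Among the queries before $T$, only the last one to each entity matters. Hence $\Phi\le2(Q(T)+N)$. \qed

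\end{document}
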